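\documentclass[leqno,twoside,11pt]{amsart}

\usepackage{amssymb,esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\skw}{skew}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Convergence of equilibria to tension field theory]
{Convergence of equilibria of clamped elastic plates\\
to tension field theory,\\
below the von K\'arm\'an energy scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study equilibria of $3$d nonlinear elasticity on a plate of thickness $h$,
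clamped along its whole lateral boundary, with elastic energy of order
$h^\beta$, $2<\beta<4$. We prove that they converge to global minimizers of the
relaxed F\"oppl functional, and that their stresses converge strongly, as soon
as their Morse index is $o(h^{\beta/2-2})$. This covers local minimizers. The
bound is optimal: the conclusion fails for a sequence of index
$O(h^{\beta/2-2})$. The stored energy may blow up under compression. The result
extends to $0<\beta\leq 2$ for equilibria which are stationary under inner
variations and whose displacement gradients tend to zero uniformly, in the mean
over cubes of side $h$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

A thin elastic body is described by different lower dimensional theories,
depending on the order $h^\beta$ of its energy per unit thickness $h$. These
theories have been derived by $\Gamma$-convergence \cite{LR, FJMgeo, FJMhier},
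which identifies the limits of global minimizers. The remaining equilibria
require a separate analysis. It was carried out for beams and rods in
\cite{MMS, MM, DM}, and for plates and shells with $\beta\geq 4$ in
\cite{MP, Lew, MS, LL}. For plates, the range $2\leq\beta<4$ is listed as open
by Mora and Scardia \cite{MS}, and we know of no published convergence theorem
for equilibria at any scaling $\beta<4$.

Here we address this problem for plates clamped along the whole boundary. For
such plates and $0<\beta<4$, Conti, Maggi and M\"uller \cite{CMM} showed that the
$\Gamma$-limit is a relaxed version of F\"oppl's membrane energy. It is an
instance of tension field theory \cite{Pip, St}, in which compression is
released by infinitely fine wrinkles. The rigorous results on this theory
\cite{CMM, BK, Mar} concern states of nearly minimal energy. Critical points have
been studied within the $2$d von K\'arm\'an model, near a membrane under tension
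\cite{Fife} or near the flat state \cite{MPT}. A wrinkled sheet may, however,
have many other equilibria. We show that all of them obey tension field theory
unless they are very unstable, and we find the exact order of the instability
that is needed.

\medskip

Let $S\subset\R^2$ be a bounded Lipschitz domain and let
$S^h=S\times(-h/2,h/2)$. We write $x=(x',x_3)$ and identify $\R^2$ with
$\R^2\times\{0\}$. Likewise, a $2\times2$ matrix is identified with the
$3\times 3$ matrix obtained by adding zeros, and $F_{tan}$ is the upper left
$2\times2$ block of $F$. The elastic and total energies of
$u\in W^{1,2}(S^h,\R^3)$ are:
\begin{equation}\label{energy}
E^h(u)=\frac1h\int_{S^h}W(\nabla u),\qquad
J^h(u)=E^h(u)-\frac1h\int_{S^h}f^h\cdot u .
\end{equation}
The density $W$ equals $+\infty$ on $\{\det F\leq0\}$ and is $\mathcal C^2$ on
$\{\det F>0\}$. On the latter set we assume, for all $R\in SO(3)$ and
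$A\in\R^{3\times3}$:
\begin{equation}\label{W1}
\begin{split}
&W(R)=0,\qquad W(RF)=W(F),\qquad W(F)\geq c\dist^2(F,SO(3)),\\
&|DW(F)F^T|\leq C(W(F)+1),\qquad |D^2W(F)(AF,AF)|\leq C(W(F)+1)|A|^2 .
\end{split}
\end{equation}
The first growth condition is due to Ball \cite{Ball} and was used in
\cite{MS}. The second is its analogue for the second variation. Define the
quadratic forms and the associated symmetric operators:
$$\mathcal Q_3(F)=\mathcal L_3F:F=D^2W(\Id)(F,F),\qquad
\mathcal Q_2(B)=\mathcal L_2B:B=\min_{F_{tan}=B}\mathcal Q_3(F).$$
They vanish on skew matrices and are positive definite on symmetric ones. We
require the linearized material to be symmetric about the mid-plane:
\begin{equation}\label{W2}
\mathcal Q_3(KFK)=\mathcal Q_3(F),\qquad K=\mathrm{diag}(1,1,-1).
\end{equation}
This holds for every isotropic material. The neo-Hookean density
$|F|^2-3-2\log\det F$ satisfies all of the above.

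The energy scaling $e^h$ is any sequence with:
\begin{equation}\label{scaling}
e^h\to0,\qquad e^h/h^4\to\infty\qquad\mbox{as } h\to 0,
\end{equation}
and we set $\e=\sqrt{e^h}$. Given $f=(f',f_3)\in L^\infty(S,\R^3)$ and a
compactly supported Lipschitz field $g:\R^2\to\R^2$, the loads and the boundary
conditions are:
\begin{equation}\label{data}
f^h=(\e f',\e^{3/2}f_3),\qquad\quad
u(x)=x+\e g(x')\ \mbox{ on }\partial S\times(-h/2,h/2).
\end{equation}
We extend $u$ by the last formula to the slab $\Sigma^h=\R^2\times(-h/2,h/2)$.

Let $\Gamma^h$ be the image of $\partial S\times[-h/2,h/2]$ under $x+\e g(x')$.
Let $\mathcal V^h$ consist of the $\mathcal C^1$ fields $\Phi:\R^3\to\R^3$ that
are bounded, have bounded gradient and vanish on $\Gamma^h$. As in
\cite{Ball, MS}, a deformation $u$ of finite energy satisfying (\ref{data}) is
an {\em equilibrium} if:
\begin{equation}\label{outer}
\forall\Phi\in\mathcal V^h\qquad
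\int_{S^h}DW(\nabla u)(\nabla u)^T:\nabla\Phi(u)=\int_{S^h}f^h\cdot\Phi(u).
\end{equation}
Its {\em Morse index} $\ind(u)$ is the supremum of the dimensions of subspaces
of $\mathcal V^h$ on which the following form is negative definite:
\begin{equation}\label{second}
\mathcal D(\Phi)=\frac1h\int_{S^h}D^2W(\nabla u)
\big(\nabla\Phi(u)\nabla u,\nabla\Phi(u)\nabla u\big).
\end{equation}
By (\ref{W1}) and Gronwall's lemma, $W(AF)+1\leq C(W(F)+1)$ for $A$ close to
$\Id$. Hence $t\mapsto J^h(u+t\Phi(u))$ is $\mathcal C^2$ near $0$, with second
derivative $\mathcal D(\Phi)$ at $0$. In particular, every $W^{1,2}$ local
minimizer of $J^h$ is an equilibrium of index $0$.

For the scalings $\beta\leq2$ we will also use stationarity under inner
variations:
\begin{equation}\label{inner}
\int_{S^h}\big((\nabla u)^TDW(\nabla u)-W(\nabla u)\Id\big):\nabla\xi
=\int_{S^h}f^h\cdot(\nabla u)\xi,
\end{equation}
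for all Lipschitz $\xi:S^h\to\R^2$ vanishing on $\partial S\times(-h/2,h/2)$.
Classical solutions satisfy (\ref{inner}). The local size of the displacement
gradient is measured by:
$$\delta_h(u)=\sup_{a\in\R^2}\Big(\fint_{(a+(0,h)^2)\times(-h/2,h/2)}
|\nabla u-\Id|^2\Big)^{1/2}.$$

\medskip

We now describe the limiting problem. Let $\mathcal A$ be the set of triples
$w\in L^2(\R^2,\R^2)$, $v\in W^{1,2}(\R^2)$,
$B\in L^2(\R^2,\R^{2\times2}_{sym})$ such that
$(w,v,B)=(g,0,\sym\nabla g)$ a.e.\ outside $S$ and:
\begin{equation}\label{constraint}
\sym\nabla w+\frac12\nabla v\otimes\nabla v\leq B\qquad
\mbox{in the sense of distributions on }\R^2.
\end{equation}
The inequality is between symmetric matrices, and the difference of its two
sides represents the length stored in wrinkles. On the convex set $\mathcal A$
consider:
\begin{equation}\label{JF}
J^F(w,v,B)=\frac12\int_S\mathcal Q_2(B)-\int_S(f'\cdot w+f_3v).
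\end{equation}
For $g=0$, minimizing the first term over $B$ gives the relaxed F\"oppl energy
of \cite{CMM}. The stress is $\sigma=\mathcal L_2B$, and F\"oppl's equations
read:
\begin{equation}\label{EL}
\int_S\sigma:\nabla\varphi=\int_Sf'\cdot\varphi,\qquad
\int_S\sigma\nabla v\cdot\nabla\psi=\int_Sf_3\psi,
\end{equation}
for all $\varphi\in\mathcal C_c^\infty(S,\R^2)$ and
$\psi\in\mathcal C_c^\infty(S)$.

\begin{theorem}\label{th-main}
Assume (\ref{W1})--(\ref{data}). Let $u^h$ be equilibria of $J^h$ with:
\begin{equation}\label{index}
E^h(u^h)\leq Ce^h\qquad\mbox{and}\qquad
\lim_{h\to0}\frac{h^2}{\sqrt{e^h}}\,\ind(u^h)=0 .
\end{equation}
Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $e^h|\log h|/h^2\to0$; this includes $e^h=h^\beta$ for all
$2<\beta<4$;
\item[(b)] $|F^TDW(F)|\leq C(W(F)+1)$ whenever $\det F>0$, each $u^h$ satisfies
(\ref{inner}), and $\delta_h(u^h)\to0$.
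\end{itemize}
Then we have:
\begin{enumerate}
\item[(i)] Up to a subsequence, the scaled displacements:
\begin{equation}\label{wv}
w^h=\frac1\e\fint_{-h/2}^{h/2}(u^h-x)'\dd x_3,\qquad
v^h=\frac1{\sqrt\e}\fint_{-h/2}^{h/2}u^h_3\dd x_3
\end{equation}
converge to some $w$ weakly in $L^2$ and to some $v$ weakly in $W^{1,2}$.
\item[(ii)] There is $B$ such that $(w,v,B)$ is a global minimizer of $J^F$ on
$\mathcal A$. The stress $\sigma=\mathcal L_2B$ is positive semidefinite a.e.\
in $S$ and satisfies (\ref{EL}).
\item[(iii)] All minimizers of $J^F$ have the same $B$ and $\sigma$. Along the
whole sequence:
$$\lim_{h\to0}\frac1h\int_{S^h}\Big|\frac1\e DW(\nabla u^h)(\nabla u^h)^T
-\sigma(x')\Big|\dd x=0 .$$
\end{enumerate}
\end{theorem}

Thus, for $2<\beta<4$, local minimizers with energy $O(h^\beta)$ converge to
global minimizers of the limit. The neighborhoods in which they minimize may
shrink arbitrarily fast with $h$, so this is not a consequence of
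$\Gamma$-convergence. The bound on the index is optimal at every scaling:

\begin{theorem}\label{th-sharp}
For every $S$ there are a density $W$ satisfying (\ref{W1}), (\ref{W2}) and a
smooth load $f$ with the following property. For $g=0$ and every scaling
(\ref{scaling}) there are smooth equilibria $u^h$ satisfying (b) and:
$$E^h(u^h)\leq Ce^h,\qquad \ind(u^h)\leq C\sqrt{e^h}/h^2,$$
whose displacements (\ref{wv}) converge to a pair $(w,v)$ such that no triple
$(w,v,B)$ minimizes $J^F$.
\end{theorem}

Our starting point is the method of M\"uller and Pakzad \cite{MP} and Lewicka
\cite{Lew}. One takes the weak limit of the scaled stress, and uses frame
indifference to cancel the leading term along bending variations. We also use
the observation in \cite{Lew} that the equilibrium equation is only needed
approximately, with an error controlled by the measure of the set of large
strain. This is the content of sections \ref{sec-trunc} and \ref{sec-EL}. The
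Lipschitz truncation used there was brought to this subject in \cite{MMS}.

Below the von K\'arm\'an scaling this method yields (\ref{constraint}) and
(\ref{EL}). It does not determine how much length goes into wrinkles, and two
further steps are needed. In section \ref{sec-index} we apply frame
indifference to the second variation, at a well chosen scale just above the
buckling length $h/\sqrt\e$, and obtain $\sigma\geq0$. In section
\ref{sec-virial} we prove a $3$d virial identity. In section \ref{sec-proof} we
deduce from it that wrinkles under a stress $\sigma\geq0$ carry no excess
energy, which gives Theorem \ref{th-main}. Section \ref{sec-sharp} contains the
proof of Theorem \ref{th-sharp}.

Some ingredients have well known precursors. Tension is a classical necessary
condition for the stability of a membrane \cite{St}. Bounding the number of
disjoint unstable balls by the index is standard in geometric analysis, see
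e.g.\ \cite{Gua}. Our virial identity is a nonlinear $3$d version of the
identity behind a priori bounds for the von K\'arm\'an equations \cite{Kn}.

\begin{remark}
We do not know whether assumption (b) can be dropped when $\beta\leq2$, or
whether (\ref{W2}) is necessary. Plates with free edges, whose limiting
theories involve isometry constraints \cite{FJMhier}, are not considered here.
\end{remark}

\section{Rigidity estimates and a Lipschitz replacement of the equilibria}
\label{sec-trunc}

Throughout, $h$ is small and constants $C$ do not depend on $h$. By
(\ref{scaling}) we have $h=o(\sqrt\e)$. Let $m$ be the measure $\mathrm dx/h$ on
$\Sigma^h$, and let $\|\cdot\|_p$ be the norm of $L^p(\Sigma^h,m)$. A bar over a
function denotes its average in $x_3$. We write $D_r(a)$ for discs in $\R^2$,
and $\rho_r$ for a radial mollifier supported in $D_r(0)$. The load is extended
by zero. A {\em test field} is a Lipschitz map $\Sigma^h\to\R^3$ vanishing for
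$x'\notin S$.

Let $d\geq0$ be supported in a fixed bounded subset of $\R^2$, and put
$\mathcal Id=d*|\cdot|^{-1}$. The average of $|\cdot-z|^{-1}$ over $D_{2h}(a)$
is at most $C/(|a-z|+h)$. Hence, by the Young and Cauchy--Schwarz inequalities:
\begin{equation}\label{riesz}
\|\mathcal Id\|_{L^2(S)}\leq C\|d\|_{L^2},\qquad
\sup_a\fint_{D_{2h}(a)}\mathcal Id\leq C|\log h|^{1/2}\|d\|_{L^2}.
\end{equation}

We first collect the consequences of the energy bound. Estimate (i) below goes
back to \cite{CMM} and estimate (iii) to \cite{FJMgeo}.

\begin{lemma}\label{apriori}
Let $u$ satisfy the boundary condition in (\ref{data}) and
$\|\dist(\nabla u,SO(3))\|_2\leq C\e$. Set $k=u-x-\e g$. Then:
\begin{enumerate}
\item[(i)] $\|\nabla u-\Id\|_2\leq C\sqrt\e$.
\item[(ii)] $\|\bar k'\|_{L^2}\leq C\e$ and
$\sup_a\fint_{D_h(a)}|\bar k'|\leq C\e|\log h|^{1/2}$.
\item[(iii)] There is $R:\R^2\to SO(3)$ with $|R-\Id|\leq2\delta_h(u)$ such
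that, for $\tilde R=R*\rho_h$:
$$\|\nabla u-R\|_2+\|\tilde R-R\|_2+h\|\nabla\tilde R\|_2\leq C\e.$$
\item[(iv)] $\delta_h(u)\leq C\e|\log h|^{1/2}/h$.
\end{enumerate}
\end{lemma}
\begin{proof}
A rotation $Q$ by the angle $\vartheta$ satisfies
$2-Q_{11}-Q_{22}\geq1-\cos\vartheta=|Q-\Id|^2/4$. Therefore every matrix $F$
satisfies:
$$|F-\Id|^2\leq2\dist^2(F,SO(3))+C\dist(F,SO(3))+8(2-F_{11}-F_{22}).$$
Take $F=\nabla u$ and integrate. The last term has integral zero, because $u-x$
vanishes for $x'$ outside a fixed bounded set. This proves (i).

For unit $\theta\in\R^2$ we have
$\theta\cdot\nabla u\,\theta-1\leq\dist(\nabla u,SO(3))$. Thus $z=\bar k'$
satisfies $\theta\cdot\nabla z\,\theta\leq d$, for some $d\geq0$ supported in
$\bar S$ with $\|d\|_{L^2}\leq C\e$. Integration along rays gives
$z(x')\cdot\theta\leq\int_0^\infty d(x'-s\theta)\dd s$ for a.e.\ $x'$ and
$\theta$. Integrating over the half-circle where $z(x')\cdot\theta>0$, we obtain
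$2|z|\leq\mathcal Id$. Now (ii) follows from (\ref{riesz}).

Divide $\Sigma^h$ into cubes of side $h$. On each cube let $R$ be the constant
rotation closest to $\nabla u$ in $L^2$. Comparison with $\Id$ gives
$|R-\Id|\leq2\delta_h(u)$. By \cite[Theorem 3.1]{FJMgeo}, on a bounded Lipschitz
domain the $L^2$ distance of a gradient from some constant rotation is at most
$C$ times its $L^2$ distance from $SO(3)$, with $C$ invariant under dilations.
Applied to single cubes and to $3\times3$ blocks of cubes, this yields (iii).

Finally, $\tilde R-\Id$ is supported in a fixed bounded set, so
$|\tilde R-\Id|\leq C\mathcal I(|\nabla\tilde R|)$. By the Poincar\'e
inequality, the quadratic mean of $\nabla u-\Id$ over the cube above a square
$q$ of side $h$ is at most:
$$h^{-1}\|\nabla u-\tilde R\|_2+C\|\nabla\tilde R\|_2+\fint_q|\tilde R-\Id|.$$
Together with (iii) and (\ref{riesz}) this proves (iv).
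\end{proof}

From now on, until the end of section \ref{sec-proof}, $u=u^h$ is as in Theorem
\ref{th-main} and $R$ is its rotation field from Lemma \ref{apriori}. In both
cases (a) and (b) we have $\delta_h(u^h)\to0$.

We note that $\mathcal V^h$ may be enlarged to all bounded Lipschitz $\Phi$
vanishing on $\Gamma^h$, without affecting (\ref{outer}) or the index. Indeed,
$\Gamma^h$ is a compact null set. By cutting off near $\Gamma^h$ and mollifying,
such a $\Phi$ is the uniform limit of fields in $\mathcal V^h$ whose gradients
are bounded and converge a.e. Since $\det\nabla u>0$ a.e., the area formula
shows that $u^{-1}(N)$ is null for every null set $N$. Dominated convergence
then applies in (\ref{outer}) and (\ref{second}), in view of (\ref{W1}).

The next result replaces $u^h$ by an approximate equilibrium whose gradient is
uniformly close to $\Id$.

\begin{proposition}\label{trunc}
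There exist numbers $\mu=\mu_h\to0$ with $\mu\geq\sqrt\e$, sets
$\mathcal B\subset S^h$, and Lipschitz deformations $y=y^h$ equal to $x+\e g$
for $x'\notin S$, such that:
\begin{enumerate}
\item[(i)] $y=u$ and $\nabla y=\nabla u$ a.e.\ outside $\mathcal B$, and
$m(\mathcal B)=o(\e^2/\mu^2)$.
\item[(ii)] $|\nabla y-\Id|+|R-\Id|\leq C\mu$, $\ \|\nabla y-R\|_2\leq C\e$, and
$\|y-u\|_1=o(\e^2/\mu)$.
\item[(iii)] Uniformly over all test fields $\phi$:
\begin{equation}\label{approxEL}
\Big|\int\big(DW(\nabla y):\nabla\phi-f^h\cdot\phi\big)\dd m\Big|
\leq o(\e^2/\mu)\,\|\nabla\phi\|_\infty .
\end{equation}
\item[(iv)] There is a measure $\nu$ on $\R^2$, of total mass $o(\e)$, with the
following property. Call a closed disc $D\subset S$ {\em unstable} if some test
field $\phi$ vanishing for $x'\notin D$ satisfies:
$$\int D^2W(\nabla y)(\nabla\phi,\nabla\phi)\dd m<-\nu(D)\|\nabla\phi\|_\infty^2.$$
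Then any family of disjoint unstable discs has at most $\ind(u)$ members.
\end{enumerate}
\end{proposition}
\begin{proof}
{\bf 1.} Extend $k=u-x-\e g$ and $\gamma=|\nabla u-R|$ to $\R^3$ by successive
even reflections across the faces of the slab. Let $M$ be the Hardy--Littlewood
maximal operator on $\R^3$. On functions periodic in $x_3$ it is bounded in
$L^2$ of a period, with a universal constant. Hence $\|M\gamma\|_2\leq C\e$,
and:
$$\sum_{j\in\mathbb Z}4^j\,m(\{M\gamma>2^{j-1}\})\leq C\e^2.$$
Put $\delta=\delta_h(u)+\e$. The number of $j$ with
$\delta^{1/2}\leq2^j\leq\delta^{1/4}$ tends to infinity. So we may choose
$\mu=2^j$ in this range with $\mu^2m(\{M\gamma>\mu/2\})=o(\e^2)$. Since
$|\nabla k|\leq\gamma+C\delta$, the set:
$$\mathcal B=\{x\in S^h;~M|\nabla k|(x)>\mu\}$$
is contained in $\{M\gamma>\mu/2\}$.

We now use the standard truncation \cite{AF}. At Lebesgue points $x,z$ of $k$:
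$$|k(x)-k(z)|\leq C|x-z|\big(M|\nabla k|(x)+M|\nabla k|(z)\big),\qquad
|k(x)|\leq C\dist(x',\R^2\setminus S)\,M|\nabla k|(x).$$
The second bound follows from the Poincar\'e inequality, since $k$ vanishes
outside the Lipschitz cylinder $S\times\R$. Up to a null set, $k$ is therefore
$C\mu$-Lipschitz on $\{M|\nabla k|\leq\mu\}\cup\{x'\notin S\}$. Let $\hat k$ be
a $C\mu$-Lipschitz extension to $\R^3$, and set $y=x+\e g+\hat k$. This is a
bi-Lipschitz homeomorphism of $\R^3$. Statement (i) and the first bound in (ii)
are clear. Further:
$$\|\nabla y-R\|_2\leq\|\gamma\|_2+C\mu\,m(\mathcal B)^{1/2}\leq C\e,\qquad
\|y-u\|_1\leq C\|\nabla y-\nabla u\|_1\leq C\e\,m(\mathcal B)^{1/2},$$
which completes (ii).

\smallskip

{\bf 2.} Extend a test field $\phi$ to $\R^3$ by reflections, and put
$\Phi=\phi\circ y^{-1}$. This field is bounded, is
$C\|\nabla\phi\|_\infty$-Lipschitz and vanishes on $\Gamma^h$. A.e.\ outside
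$\mathcal B$ we have $\nabla\Phi(u)\nabla u=\nabla\phi$. By (\ref{W1}) and the
regularity of $W$ near $SO(3)$, $|DW(F)F^T|\leq C(\dist(F,SO(3))+W(F))$. Thus:
\begin{equation}\label{badset}
\int_{\mathcal B}\big(|DW(\nabla u)(\nabla u)^T|+|DW(\nabla y)|\big)\dd m
\leq C\big(\e\,m(\mathcal B)^{1/2}+\e^2\big)=o(\e^2/\mu).
\end{equation}
Also $\|\Phi(u)-\phi\|_1\leq C\|\nabla\phi\|_\infty\|u-y\|_1$. Inserting $\Phi$
in (\ref{outer}) we obtain (iii).

\smallskip

{\bf 3.} With a large constant $C_0$, define for Borel sets $D\subset\R^2$:
$$\nu(D)=C_0\int_{\mathcal B}(1+W(\nabla u))
\Big(\mathbf 1_D(x')+\mathbf 1_D\big((y^{-1}(u(x)))'\big)\Big)\dd m.$$
Its mass is at most $C(m(\mathcal B)+\e^2)=o(\e)$, because $\mu^2\geq\e$. If
$\phi$ vanishes for $x'\notin D$, with $D$ a closed disc, then $\Phi$ is
supported in $y(D\times\R)$. The last bound in (\ref{W1}) then gives:
$$\Big|\mathcal D(\Phi)-\int D^2W(\nabla y)(\nabla\phi,\nabla\phi)\dd m\Big|
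\leq\nu(D)\|\nabla\phi\|_\infty^2 .$$
So each unstable disc yields a field $\Phi$ with $\mathcal D(\Phi)<0$. Disjoint
discs yield fields with disjoint supports, and $\mathcal D$ is negative definite
on their span. This proves (iv).
\end{proof}

\section{The limiting equilibrium equations}\label{sec-EL}

Lemma \ref{apriori} (i), (ii) applies to both $u^h$ and $y^h$. Let $\hat w^h$,
$\hat v^h$ be defined by (\ref{wv}) with $y^h$ in place of $u^h$. Both pairs of
displacements are bounded in $L^2\times W^{1,2}$, and their difference tends to
$0$ in $L^1$. Along a subsequence they have a common weak limit $(w,v)$, and
$\hat v^h\to v$ strongly in $L^2$. This proves Theorem \ref{th-main} (i).

We write:
$$F=\nabla y=R(\Id+Z),\qquad P=DW(F),\qquad T=F^{-1}P,$$
so that $|Z|\leq C\mu$ and $\|Z\|_2\leq C\e$. By frame indifference, $PF^T$ and
$T$ are symmetric. The notation $X\doteq Y$ will mean $\|X-Y\|_2=o(\e)$. We use
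repeatedly that a field of size $O(\mu)$ in $L^\infty$, multiplied by a field of
size $O(\e)$ in $L^2$, is $\doteq0$. Taylor expansion of
$P=R\,DW(\Id+Z)$ gives:
\begin{equation}\label{linear}
P\doteq T\doteq\mathcal L_3Z,\qquad F^TF-\Id\doteq Z+Z^T.
\end{equation}
On $\Sigma^1$ define the scaled strain $G^h(x',t)=\e^{-1}\sym Z(x',ht)$. Along a
further subsequence it converges weakly in $L^2$ to some $G$. Put:
$$B=\int_{-1/2}^{1/2}G_{tan}\dd t,\qquad\sigma=\mathcal L_2B.$$

The following variations will be used twice. For $\psi\in\mathcal C_c^\infty(S)$
let $\Omega_\psi=e_3\otimes\nabla\psi-\nabla\psi\otimes e_3$. Given a rigid
motion $A(x')=Qx'+c$, with $Q\in SO(3)$, set $\Omega=Q\Omega_\psi Q^T$. Since
$\Omega\,\nabla A=\nabla(\psi Qe_3)$, the test field:
\begin{equation}\label{bending}
\phi=\psi\,Qe_3+\Omega\,(y-A)\quad\mbox{satisfies}\quad
\nabla\phi=\Omega F+X,\quad
X=\sum_{\alpha=1}^2\partial_\alpha\Omega\,(y-A)\otimes e_\alpha .
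\end{equation}

\begin{lemma}\label{limit}
We have:
\begin{enumerate}
\item[(i)] $(w,v,B)\in\mathcal A$.
\item[(ii)] $\int_{-1/2}^{1/2}\mathcal L_3G\dd t=\sigma$ in $S$. In particular,
$\bar P/\e\rightharpoonup\sigma$ in $L^2(S,\R^{3\times3})$.
\item[(iii)] The equations (\ref{EL}) hold.
\end{enumerate}
\end{lemma}
\begin{proof}
With $\nabla'$ the gradient in $x'$, we have:
$$(F^TF-\Id)_{tan}\geq2\sym\nabla'(y-x)'+\nabla'y_3\otimes\nabla'y_3.$$
Averaging in $x_3$ and using Jensen's inequality gives, on $\R^2$:
$$\sym\nabla\hat w^h+\frac12\nabla\hat v^h\otimes\nabla\hat v^h
\leq\frac1{2\e}\overline{(F^TF-\Id)_{tan}}.$$
By (\ref{linear}) the right hand side converges weakly to $B$. Outside $S$ it
converges to $\sym\nabla g$. Weak lower semicontinuity yields (i).

Since $\mu\geq\sqrt\e$, the error in (\ref{approxEL}) is $o(\e^{3/2})$ whenever
$\|\nabla\phi\|_\infty\leq C$. Take $\phi=h\int_0^{x_3/h}\varphi(x',t)\dd t$
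with $\varphi\in\mathcal C^\infty_c(S^1,\R^3)$. Dividing by $\e$ we obtain, in
the limit, $(\mathcal L_3G)e_3=0$. As $\mathcal L_3G$ is symmetric, $G$ attains
the minimum in the definition of $\mathcal Q_2(G_{tan})$, and
$\mathcal L_3G=\mathcal L_2G_{tan}$. This proves (ii).

The first equation in (\ref{EL}) follows by taking $\phi=\varphi(x')$. For the
second, use (\ref{bending}) with $A(x')=x'$. The leading term
$P:\Omega F=PF^T:\Omega$ vanishes, because $\Omega$ is skew. Moreover,
$|y-\bar y|\leq Ch$, so in $L^2(S^h,m)$:
$$y-x'=\sqrt\e\,\hat v^he_3+O(\e+h)=\sqrt\e\,ve_3+o(\sqrt\e).$$
Thus $X=-\sqrt\e\,v\nabla^2\psi+o(\sqrt\e)$ and
$\phi=\psi e_3-\sqrt\e\,v\nabla\psi+o(\sqrt\e)$. Dividing (\ref{approxEL}) by
$\e^{3/2}$ we get:
$$-\int_Sv\,\sigma:\nabla^2\psi=\int_S\big(f_3\psi-vf'\cdot\nabla\psi\big).$$
It remains to add the first equation in (\ref{EL}), with
$\varphi=v\nabla\psi\in W^{1,2}_0(S,\R^2)$.
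\end{proof}

\section{The Morse index and positivity of the limiting stress}\label{sec-index}

A compressed plate should buckle on discs whose radius is a large multiple of:
$$\ell=h/\sqrt\e .$$
Note that $h\leq\ell\to0$. The bending variations (\ref{bending}) detect this
only if $y$ is almost a rigid motion on such discs, which may fail at the scale
of the wrinkles. We first show that it can fail only at a few scales.

Let $q=\bar y-x'$ and $q_r=q*\rho_r$. Define
$L_a(x')=q_r(a)+\nabla q_r(a)(x'-a)$ and:
$$\omega(r)=\frac1{r^2}\int_{\R^2}\fint_{D_r(a)}|q-L_a|^2\dd x'\dd a.$$
The next estimate is the $L^2$ case of Dorronsoro's theorem \cite{Dor}.

\begin{lemma}\label{affine}
$\sum_{j\in\mathbb Z}\omega(2^j\ell)\leq C\e$.
\end{lemma}
\begin{proof}
Fix $|z|\leq1$. The function $a\mapsto(q-L_a)(a+rz)$ is obtained from $q$ by the
Fourier multiplier $e^{ir\eta\cdot z}-\hat\rho_1(r\eta)(1+ir\eta\cdot z)$, in
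the frequency variable $\eta$. This multiplier is bounded by
$C\min\{1,|r\eta|^2\}$. Hence:
$$\omega(r)\leq C\int|\eta|^2|\hat q(\eta)|^2
\min\{|r\eta|^2,|r\eta|^{-2}\}\dd\eta.$$
The sum over dyadic $r$ is at most $C\|\nabla q\|^2_{L^2}$, which is at most
$C\e$ by Lemma \ref{apriori} (i).
\end{proof}

\begin{proposition}\label{tension}
The stress $\sigma$ is positive semidefinite a.e.\ in $S$.
\end{proposition}
\begin{proof}
Fix $\psi\in\mathcal C_c^\infty(D_1(0))$, a function $\zeta\geq0$ in
$\mathcal C_c(S)$, and an integer $N\geq 1$. Constants below may depend on $\psi$
and $\zeta$, but not on $N$. By Lemma \ref{affine}, for each $h$ there is:
$$r=2^j\ell,\qquad N\leq j<2N,\qquad\mbox{with }\ \omega(r)\leq C\e/N.$$

{\bf 1.} We construct a rigid motion close to $y$ on each disc $D_r(a)$. Let:
$$F_a=(\bar F*\rho_r)(a),\qquad
\kappa=\overline{\dist(F,SO(3))+|F-\Id|^2}*\rho_r.$$
Then $\kappa\leq C\mu$ and $\int\kappa\leq C\e$, so $\int\kappa^2\leq C\mu\e$.
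Every matrix satisfies $|\sym F-\Id|\leq C(\dist(F,SO(3))+|F-\Id|^2)$. Hence
$|\sym F_a-\Id|+|F_a-\Id|^2\leq C\kappa(a)$. The rotation $Q_a=\exp(\skw F_a)$
therefore obeys:
$$|Q_a-F_a|\leq C\kappa(a),\qquad|Q_a-\Id|\leq C\mu.$$
For $A_a(x')=a+q_r(a)+Q_a(x'-a)$ we have:
\begin{equation}\label{split}
y-A_a=(y-\bar y)+(q-L_a)+(F_a-Q_a)(x'-a).
\end{equation}

For $a\in\mathrm{supp}\,\zeta$ let $\phi_a$, $\Omega_a$, $X_a$ be given by
(\ref{bending}), with the motion $A_a$ and the function
$\psi_a=r\psi((\cdot-a)/r)$. They vanish for $x'\notin D_r(a)$. We have
$|\Omega_a|\leq C$ and $|X_a|\leq C|y-A_a|/r$. By (\ref{split}),
$|y-A_a|\leq C(h+\mu r)\leq Cr$ above $D_r(a)$, so
$\|\nabla\phi_a\|_\infty\leq C$. It also follows from (\ref{split}) that:
\begin{equation}\label{Xa}
\int\frac{\zeta(a)}{r^2}\|X_a\|_2^2\dd a
\leq C\Big(\frac{h^2}{r^2}+\omega(r)+\int\kappa^2\Big)
\leq C\e\Big(4^{-N}+\frac1N+\mu\Big).
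\end{equation}

\smallskip

{\bf 2.} Choose a maximal family of disjoint unstable discs of radius $r$. Let
$U$ be the union of the concentric closed discs of radius $2r$. By Proposition
\ref{trunc} (iv) and (\ref{index}):
$$|U|\leq4\pi r^2\ind(u^h)\leq 4\pi\,16^N\frac{h^2}\e\ind(u^h)\to0
\qquad\mbox{as }h\to0.$$
For $a\in\mathrm{supp}\,\zeta\setminus U$ the disc $\bar D_r(a)$ is not
unstable, so:
\begin{equation}\label{stable}
\int D^2W(F)(\nabla\phi_a,\nabla\phi_a)\dd m\geq-C\nu(\bar D_r(a)).
\end{equation}
For skew $\Omega$, differentiating $DW(e^{t\Omega}F)=e^{t\Omega}DW(F)$ at $t=0$
gives $D^2W(F)(\Omega F,X)=\Omega P:X$ for all $X$. Consequently:
\begin{equation*}
\begin{split}
D^2W(F)(\nabla\phi_a,\nabla\phi_a)
&=\Omega_a^T\Omega_a:PF^T+2\,\Omega_aP:X_a+D^2W(F)(X_a,X_a)\\
&\leq\Omega_{\psi_a}^T\Omega_{\psi_a}:P
+C\big(\mu|P|+|P|^2\big)\mathbf 1_{D_r(a)}+C|X_a|^2.
\end{split}
\end{equation*}

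\smallskip

{\bf 3.} Multiply (\ref{stable}) by $\zeta(a)/(\e r^2)$ and integrate over
$a\notin U$. The terms containing $\nu$ and $\mu|P|+|P|^2$ contribute $o(1)$.
Using (\ref{Xa}) we find:
$$\liminf_{h\to0}\int_S\frac{\bar P}\e:\Psi^h\geq-\frac CN,\qquad
\Psi^h(x')=\frac1{r^2}\int_{\R^2\setminus U}\zeta(a)\,
(\Omega_\psi^T\Omega_\psi)\Big(\frac{x'-a}r\Big)\dd a.$$
Since $r\to0$ and $|U|\to0$, the fields $\Psi^h$ converge strongly in $L^2$ to
$\zeta\int\Omega_\psi^T\Omega_\psi$. Moreover,
$\Omega_\psi^T\Omega_\psi=\nabla\psi\otimes\nabla\psi+|\nabla\psi|^2e_3\otimes
e_3$. By Lemma \ref{limit} (ii), and since $N$ is arbitrary:
$$\Big(\int_S\zeta\sigma\Big):\Big(\int\nabla\psi\otimes\nabla\psi\Big)\geq0.$$
Take $\psi=n^{-1}\chi(x')\sin(n\,\theta\cdot x')$, with a cut-off $\chi$ and a
unit vector $\theta$. Letting $n\to\infty$ gives
$\int\zeta\,\sigma\theta\cdot\theta\geq0$, as claimed.
\end{proof}

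\section{A virial identity}\label{sec-virial}

In the von K\'arm\'an model, the substitution $(w,v)\mapsto(t^2w,tv)$ multiplies
the membrane strain by $t^2$ and the bending strain by $t$. Its direct
transcription to $3$d produces errors that the energy does not control. They
cancel if half of the in-plane variation is performed as an inner variation.

In this section $k=y-x-\e g$ and $\xi=k'$. Both are test fields with gradients
bounded by $C\mu$. We first check that the inner variation along $\xi$ is
available, also in case (a), where (\ref{inner}) is not assumed.

\begin{lemma}\label{lem-inner}
$\displaystyle\lim_{h\to0}\frac1{\e^2}\int F^TP:\nabla\xi\dd m
=\int_Sf'\cdot(w-g)$.
\end{lemma}
\begin{proof}
By Lemma \ref{apriori} (i), (ii) applied to $y$, we have
$\|\xi\|_2\leq C\e+Ch\sqrt\e\leq C\e$. For any matrix field $Y$ with
$\|Y-\Id\|_2\leq C\sqrt\e$, it follows that:
\begin{equation}\label{load}
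\frac1{\e^2}\int f^h\cdot Y\xi\dd m=\int_Sf'\cdot(\hat w^h-g)+O(\sqrt\e)
\longrightarrow\int_Sf'\cdot(w-g).
\end{equation}

In case (b), insert $\xi$ in (\ref{inner}) and divide by $h$. The term with $W$
is $O(\mu\e^2)$. The bound (\ref{badset}) now holds also for
$(\nabla u)^TDW(\nabla u)$. Replacing this field by $F^TP$ thus costs
$o(\e^2/\mu)\|\nabla\xi\|_\infty=o(\e^2)$. We conclude by (\ref{load}) with
$Y=\nabla u$.

In case (a), the Lipschitz bound and Lemma \ref{apriori} (ii) give:
$$\|\xi\|_\infty\leq C\mu h+C\e|\log h|^{1/2}=o(h).$$
Let $\phi=\tilde R\xi$. Since $|\nabla\tilde R|\leq C\mu/h$, we have
$|\nabla\phi|\leq C\mu$, and the error in (\ref{approxEL}) is $o(\e^2)$. By
Lemma \ref{apriori} (iii) and Proposition \ref{trunc} (ii):
$$\|\nabla\phi-F\nabla\xi\|_2\leq C\mu\|\tilde R-F\|_2
+\|\nabla\tilde R\|_2\|\xi\|_\infty=o(\e).$$
We conclude by (\ref{load}) with $Y=\tilde R$.
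\end{proof}

Split the strain into its membrane and bending parts:
$$G^h_\pm(x',t)=\frac12\big(G^h(x',t)\pm KG^h(x',-t)K\big).$$
By (\ref{W2}) they are orthogonal with respect to the form
$\int_{S^1}\mathcal Q_3$.

\begin{proposition}\label{virial}
There holds:
$$\lim_{h\to0}\int_{S^1}\big(2\mathcal Q_3(G^h_+)+\mathcal Q_3(G^h_-)\big)
=\Lambda:=\int_S\big(2\sigma:\nabla g+2f'\cdot(w-g)+f_3v\big).$$
\end{proposition}
\begin{proof}
The superscripts $e$ and $o$ denote the even and odd parts of a function with
respect to $x_3$. Let $\Pi=\mathrm{diag}(1,1,0)$ and $\Pi^\perp=e_3\otimes e_3$,
so that $K=\Pi-\Pi^\perp$. Since $R$ does not depend on $x_3$, we have
$F^o=RZ^o$ and $F^e=R(\Id+Z^e)$.

\smallskip

{\bf 1.} The test field $\phi_1=k^e$ has $|\nabla\phi_1|\leq C\mu$. From
$\nabla(y^e)=F^e\Pi+F^o\Pi^\perp$ we get:
$$\nabla\phi_1=(F-\Id)\Pi-F^oK-\e\nabla g,\qquad
\nabla\xi=\Pi(F-\Id)-\e\nabla g.$$
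Since $P=FT$, we have
$P:\nabla\phi_1+F^TP:\nabla\xi=T:(F^T\nabla\phi_1+F^TF\nabla\xi)$. The
cancellation mentioned above is the identity:
$$F^T(F-\Id)\Pi+F^TF\,\Pi(F-\Id)=(F^TF-\Id)\Pi F+\big(\Pi F-F^T\Pi\big).$$
The last bracket is skew, so its product with $T$ vanishes. By (\ref{linear}):
\begin{equation}\label{part1}
\sym\big(F^T\nabla\phi_1+F^TF\nabla\xi\big)\doteq
\sym\big((Z+Z^T)\Pi-Z^oK-2\e\nabla g\big).
\end{equation}

\smallskip

{\bf 2.} A second test field accounts for the change of thickness. Let:
$$b=\frac{y^o}{x_3}=R(e_3+\eta),\qquad
\eta=\frac1{x_3}\int_0^{x_3}Z^ee_3\dd s,\qquad\phi_2=(|b|^2-1)\,y^o.$$
Then $|\eta|\leq C\mu$, and $\|\eta\|_2\leq C\e$ by Hardy's inequality. For
$x'\notin S$ we have $b=e_3$ and $\phi_2=0$. With $Y=Z^o\Pi+Z^e\Pi^\perp$:
$$\nabla(y^o)=R(\Pi^\perp+Y),\qquad x_3\nabla b=R(Y-\eta\otimes e_3),\qquad
|b|^2-1=2\eta_3+|\eta|^2.$$
For $x_3\neq0$ it follows that:
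\begin{equation}\label{part2}
\begin{split}
\nabla\phi_2&=(|b|^2-1)\nabla(y^o)+2\,b\otimes\big((x_3\nabla b)^Tb\big)\\
&\doteq2\eta_3\Pi^\perp+2\,e_3\otimes(Y^Te_3-\eta_3e_3)=2\,\Pi^\perp Y.
\end{split}
\end{equation}
The first line shows that $|\nabla\phi_2|\leq C\mu$. As
$|\phi_2|\leq C\mu|x_3|$, the field $\phi_2$ is Lipschitz across $x_3=0$, so it
is a test field. Also, $F^T\nabla\phi_2\doteq2\,\Pi^\perp Y$.

\smallskip

{\bf 3.} Let $V=\sym Z$ and
$\Theta=\sym\big((Z+Z^T)\Pi-Z^oK+2\,\Pi^\perp Y\big)$. For
$\alpha,\alpha'\in\{1,2\}$ its entries are:
\begin{equation*}
\begin{split}
\Theta_{\alpha\alpha'}&=2V_{\alpha\alpha'}-V^o_{\alpha\alpha'}
=2V^e_{\alpha\alpha'}+V^o_{\alpha\alpha'},\qquad\qquad
\Theta_{33}=2V^e_{33}+V^o_{33},\\
\Theta_{\alpha3}&=V_{\alpha3}+\tfrac12(Z^o_{\alpha3}-Z^o_{3\alpha})+Z^o_{3\alpha}
=2V^o_{\alpha3}+V^e_{\alpha3}.
\end{split}
\end{equation*}
In other words, $\Theta(x',ht)=\e(2G^h_++G^h_-)(x',t)$. By (\ref{part1}),
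(\ref{part2}), (\ref{linear}), Lemma \ref{limit} (ii) and orthogonality:
\begin{equation*}
\begin{split}
\frac1{\e^2}\int\big(P:\nabla(\phi_1+\phi_2)&+F^TP:\nabla\xi\big)\dd m
=\int_{S^1}\mathcal L_3G^h:\big(2G^h_++G^h_--2\nabla g\big)+o(1)\\
&=\int_{S^1}\big(2\mathcal Q_3(G^h_+)+\mathcal Q_3(G^h_-)\big)
-2\int_S\sigma:\nabla g+o(1).
\end{split}
\end{equation*}
We evaluate the left hand side by (\ref{approxEL}), whose error is $o(\e^2)$
here, and by Lemma \ref{lem-inner}. The field $\phi_2$ is odd in $x_3$, so the
load does no work on it. On the other hand:
$$\frac1{\e^2}\int f^h\cdot\phi_1\dd m
=\int_S\big(f'\cdot(\hat w^h-g)+f_3\hat v^h\big).$$
The left hand side therefore converges to $\int_S(2f'\cdot(w-g)+f_3v)$.
\end{proof}

\section{The relaxed problem and the proof of Theorem \ref{th-main}}
\label{sec-proof}

To compare $\Lambda$ with $\int\sigma:B$ we need to test (\ref{EL}) with
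elements of $\mathcal A$. These are rough: $\sym\nabla w$ is only a measure, and
the integrability of $\sigma\nabla v\cdot\nabla v$ is not known in advance. The
following approximation resolves both issues.

\begin{lemma}\label{density}
Let $(\tilde w,\tilde v,\tilde B)\in\mathcal A$. There exist
$z_n\in\mathcal C_c^\infty(S,\R^2)$, $v_n\in\mathcal C_c^\infty(S)$ and
$\Gamma_n\in L^2(S,\R^{2\times2}_{sym})$ such that
$\sym\nabla z_n+\frac12\nabla v_n\otimes\nabla v_n\leq\Gamma_n$ in $S$, and:
$$z_n\to\tilde w-g\ \mbox{ in }L^2(S),\qquad
v_n\to\tilde v\ \mbox{ in }W^{1,2}(S),\qquad
\Gamma_n\to\tilde B-\sym\nabla g\ \mbox{ in }L^2(S).$$
\end{lemma}
\begin{proof}
Put $z=\tilde w-g$ and $\Gamma=\tilde B-\sym\nabla g$. The fields $z$,
$\tilde v$, $\Gamma$ vanish outside $S$, and on $\R^2$ they satisfy
$\sym\nabla z+\frac12\nabla\tilde v\otimes\nabla\tilde v\leq\Gamma$. Test the
$(1,1)$ entry with a non-negative function which depends only on $x_2$ near
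$\bar S$. The term with $z$ drops out. Hence the integral of
$(\partial_1\tilde v)^2$ over any horizontal strip of width $2r$ is at most
$Cr^{1/2}\|\Gamma\|_{L^2}$. The same holds for $(\partial_2\tilde v)^2$ and
vertical strips. So $\int_{D_r(a)}|\nabla\tilde v|^2\leq Cr^{1/2}$ for all discs,
and $\tilde v$ is H\"older continuous by Morrey's theorem
\cite[Theorem 7.19]{GT}.

Since $S$ is Lipschitz, there are finitely many non-negative
$\chi_i\in\mathcal C_c^\infty(\R^2)$ with $\sum\chi_i=1$ on $\bar S$, vectors
$b_i$ and a constant $c>0$ with the following property. Let $T_i$ be the
translation by $b_i/n$ followed by convolution with $\rho_{c/n}$. Then, for
large $n$, $\chi_iT_i\varphi\in\mathcal C_c^\infty(S)$ whenever $\varphi\in L^1$
vanishes outside $S$. By Jensen's inequality:
$$\sym\nabla T_iz+\frac12\nabla T_i\tilde v\otimes\nabla T_i\tilde v
\leq T_i\Gamma.$$
Define $z_n=\sum\chi_iT_iz$ and $v_n=\sum\chi_iT_i\tilde v$. In $S$ we have
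$\nabla v_n=p_n+s_n$, where $p_n=\sum\chi_i\nabla T_i\tilde v\to\nabla\tilde v$
in $L^2$, and $s_n=\sum(T_i\tilde v-\tilde v)\nabla\chi_i\to0$ uniformly. By
convexity, the required inequality holds with:
$$\Gamma_n=\sum\chi_iT_i\Gamma+\sym\sum(T_iz-z)\otimes\nabla\chi_i
+\sym(p_n\otimes s_n)+\frac12s_n\otimes s_n,$$
and $\Gamma_n\to\Gamma$ in $L^2(S)$.
\end{proof}

\begin{lemma}\label{duality}
For every $(\tilde w,\tilde v,\tilde B)\in\mathcal A$ we have
$\sigma^{1/2}\nabla\tilde v\in L^2(S)$, and:
\begin{align}
&\int_S\sigma:\tilde B\geq\int_S\Big(\sigma:\nabla g+f'\cdot(\tilde w-g)
+\frac12\sigma\nabla\tilde v\cdot\nabla\tilde v\Big),\label{dual1}\\
&\int_S\sigma\nabla v\cdot\nabla\tilde v=\int_Sf_3\tilde v.\label{dual2}
\end{align}
\end{lemma}
\begin{proof}
Multiply the inequality in Lemma \ref{density} by $\sigma$, which is positive
semidefinite by Proposition \ref{tension}. The first equation in (\ref{EL})
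gives:
$$\int_Sf'\cdot z_n+\frac12\int_S|\sigma^{1/2}\nabla v_n|^2
\leq\int_S\sigma:\Gamma_n.$$
Thus $\sigma^{1/2}\nabla v_n$ is bounded in $L^2$. It converges to
$\sigma^{1/2}\nabla\tilde v$ in $L^1$, hence also weakly in $L^2$, and
(\ref{dual1}) follows. Applied to $(w,v,B)$, this shows that
$\sigma^{1/2}\nabla v\in L^2$. We may therefore pass to the limit in the second
equation of (\ref{EL}) with $\psi=v_n$, which gives (\ref{dual2}).
\end{proof}

\noindent{\bf Proof of Theorem \ref{th-main}.}

{\bf 1.} Lemma \ref{duality}, applied to $(w,v,B)$ itself, gives
$2\int_S\sigma:B\geq\Lambda$. Let $G_0=\int_{-1/2}^{1/2}G\dd t$. By Lemma
\ref{limit} (ii), $\mathcal L_3G_0=\sigma$ and $\mathcal Q_3(G_0)=\sigma:B$.
Since $\sigma$ does not depend on $t$ and $K\sigma K=\sigma$:
$$\int_{S^1}\sigma:G^h_+=\int_{S^1}\sigma:G^h\longrightarrow\int_S\sigma:B.$$
Expanding the square and using Proposition \ref{virial}, we obtain:
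$$\lim_{h\to0}\int_{S^1}\big(2\mathcal Q_3(G^h_+-G_0)+\mathcal Q_3(G^h_-)\big)
=\Lambda-2\int_S\sigma:B\leq0.$$
The integrand is non-negative. Hence $G^h\to G_0$ strongly in $L^2(S^1)$, and:
\begin{equation}\label{equality}
\int_S\sigma:B=\int_S\Big(\sigma:\nabla g+f'\cdot(w-g)+\frac12f_3v\Big).
\end{equation}

\smallskip

{\bf 2.} Let $(\tilde w,\tilde v,\tilde B)\in\mathcal A$. By (\ref{dual1}) and
(\ref{equality}), followed by (\ref{dual2}) for $\tilde v$ and for $v$:
\begin{equation*}
\begin{split}
J^F(\tilde w,\tilde v,\tilde B)&-J^F(w,v,B)\\
&=\int_S\Big(\frac12\mathcal Q_2(\tilde B-B)+\sigma:(\tilde B-B)
-f'\cdot(\tilde w-w)-f_3(\tilde v-v)\Big)\\
&\geq\int_S\Big(\frac12\mathcal Q_2(\tilde B-B)
+\frac12\sigma\nabla\tilde v\cdot\nabla\tilde v-f_3\tilde v+\frac12f_3v\Big)\\
&=\frac12\int_S\mathcal Q_2(\tilde B-B)
+\frac12\int_S\sigma\nabla(\tilde v-v)\cdot\nabla(\tilde v-v)\ \geq\ 0.
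\end{split}
\end{equation*}
Thus $(w,v,B)$ is a minimizer, and every minimizer has $\tilde B=B$. Together
with Lemma \ref{limit} and Proposition \ref{tension}, this proves (ii).

\smallskip

{\bf 3.} Outside $\mathcal B$ we have $DW(\nabla u)(\nabla u)^T=PF^T$. By
(\ref{linear}) and step 1, $PF^T/\e-\sigma$ tends to $0$ in $L^2(S^h,m)$. The
contribution of $\mathcal B$ to the integral in (iii) tends to $0$, by
(\ref{badset}) and because $m(\mathcal B)\to0$. This proves (iii) along our
subsequence. The argument can be started from any subsequence, and the limit
$\sigma$ is always the same. Hence the whole sequence converges. \qed

\section{Optimality of the bound on the index}\label{sec-sharp}

In this section we prove Theorem \ref{th-sharp}. The example is a flat state
with a compressed region.

\smallskip

{\bf 1.} Let $\chi\in[0,1]$ be a smooth function of $\dist^2(F,SO(3))$, equal to
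$1$ near $SO(3)$ and vanishing outside a small neighborhood of it. For
$\det F>0$ set:
$$W(F)=\frac\chi2\dist^2(F,SO(3))+(1-\chi)\Big(1+|F|^2+\frac1{\det F}\Big).$$
This density satisfies (\ref{W1}), (\ref{W2}) and the growth condition in (b).
Both $\mathcal Q_3$ and $\mathcal Q_2$ equal $|\sym(\cdot)|^2$. For symmetric $F$
close to $\Id$ we have $DW(F)=F-\Id$.

Fix a nonzero $\varphi\in\mathcal C_c^\infty(S)$ and put:
$$g=0,\qquad f=(-\nabla\Delta\varphi,0),\qquad u^h(x)=x+\e\nabla\varphi(x').$$
Then $DW(\nabla u^h)=\e\nabla^2\varphi$. Hence
$\mathrm{div}\,DW(\nabla u^h)+f^h=0$ and $DW(\nabla u^h)e_3=0$, so $u^h$ is a
classical solution. It satisfies (\ref{outer}), (\ref{inner}),
$E^h(u^h)\leq Ce^h$ and $\delta_h(u^h)\leq C\e$. Its scaled displacements are
$(w^h,v^h)=(\nabla\varphi,0)$.

\smallskip

{\bf 2.} Let $H_+$ be the positive part of the matrix $H=\nabla^2\varphi$. Put
$a_+=\int_S|H_+|^2$ and:
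$$a=\int_S|H|^2=\int_Sf'\cdot\nabla\varphi.$$
Since $\varphi$ is not convex, $a_+<a$. If $(\nabla\varphi,0,B)\in\mathcal A$,
then $B\geq H$, so $|B|\geq|H_+|$ by monotonicity of eigenvalues. Thus
$J^F(\nabla\varphi,0,B)\geq a_+/2-a$. On the other hand,
$(t\nabla\varphi,0,tH_+)\in\mathcal A$ for $t>0$, with energy $t^2a_+/2-ta$. For
$t$ slightly larger than $1$ this is less than $a_+/2-a$. So no triple
$(\nabla\varphi,0,B)$ is a minimizer.

\smallskip

{\bf 3.} It remains to bound the index. Since $W$ is smooth near $\Id$:
$$D^2W(\nabla u^h)(X,X)\geq|\sym X|^2-C_1\e|X|^2.$$
We use Korn's inequality in thin plates \cite{KV}. If $q$ is a square of side
$r\geq h$, and $\skw\nabla\phi$ has zero mean on $q^h=q\times(-h/2,h/2)$, then:
$$\int_{q^h}|\nabla\phi|^2\leq C_2\frac{r^2}{h^2}\int_{q^h}|\sym\nabla\phi|^2.$$
Take $r=h/\sqrt{C_1C_2\e}$, so that $h\leq r\leq1$ for small $h$. Cover $S$ by at
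most $Cr^{-2}$ squares of a grid of side $r$. For $\Phi\in\mathcal V^h$ let
$\phi=\Phi\circ u^h$, extended by zero for $x'\notin S$. The zero mean
conditions on all these squares are at most $3Cr^{-2}$ linear constraints on
$\Phi$, and under them $\mathcal D(\Phi)\geq0$. Therefore
$\ind(u^h)\leq Cr^{-2}\leq C\sqrt{e^h}/h^2$. \qed

\end{document}
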